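\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\vps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Inverting the antipode]{A note on inverting the antipode of a Hopf algebra with a homological integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the criterion of L\"u, Oh, Wang and Yu for a Hopf algebra to have bijective antipode. The inverse is constructed directly, from one of their two homological conditions and without their ring-theoretic conditions.
\end{abstract}

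\maketitle

\section*{Introduction}

By a theorem of Larson and Sweedler \cite{ls}, the antipode $S$ of a Hopf algebra $H$ is invertible when $H$ has finite dimension. In infinite dimension, surjectivity can fail, as Takeuchi showed \cite{take}, and so can injectivity, as Schauenburg showed \cite{sch}. Skryabin \cite{skr} found ring-theoretic conditions that exclude these failures and conjectured that being noetherian is enough. Sciandra \cite{sci} has recently proved this, assuming only finite uniform dimension on one side.

There are also homological criteria, which need no chain condition. Le Meur \cite{meur} treated Hopf algebras with Van den Bergh duality. L\"u, Oh, Wang and Yu \cite[Theorem 0.2]{lowy} worked in the setting of Theorem \ref{main} below. They proved that $S$ is injective under (i) or (ii). They proved that $S$ is bijective if (i) and (ii) hold with $i=j$ and, in addition, all left invertible or all right invertible elements of $H$ are regular. Both assertions are contained in the following statement, of which we give a short proof.

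\begin{thm}\label{main}
Let $H$ be a Hopf algebra over a field $\kk$, and assume that one of the trivial modules ${}_\vps\kk$, $\kk_\vps$ admits a projective resolution with finitely generated terms. Then each of the following conditions implies that the antipode of $H$ is bijective.
\begin{itemize}
\item[(i)] $\Ext^i_H({}_\vps\kk,H)$ is one-dimensional for some $i\ge 0$.
\item[(ii)] $\Ext^j_{H^\op}(\kk_\vps,H)$ is one-dimensional for some $j\ge 0$.
\end{itemize}
\end{thm}

A bijective antipode is an isomorphism of augmented algebras $H\cong H^\op$. This gives

\begin{cor}
Under the finiteness assumption of Theorem \ref{main}, condition \textup{(i)} holds in a given degree if and only if condition \textup{(ii)} holds in that degree.
\end{cor}

The proof in \cite{lowy} determines the bimodule $\Ext^i_{H^e}(H,H^e)$, where $H^e=H\ot H^\op$, once from (i) and once from (ii). The regularity condition is then used to show that $S^4$ is inner up to winding automorphisms, and surjectivity follows. Rogalski, Won and Zhang \cite[Theorem 4.6]{rwz} use the same bimodule for noetherian weak Hopf algebras. The closest later work is that of Wu and Zhu \cite{wz}, who already obtain bijectivity from a one-sided hypothesis and with no regularity condition. They assume that $H$ is left AS-Gorenstein of dimension $d$, and that ${}_\vps\kk$ is of type $\mathrm{FP}_d$ or the coradical is coreflexive. Their proof also passes through an $S^4$ formula. To reach it they use resolutions by Yetter--Drinfeld modules to make $H^*$ act on $\Ext^d_H({}_\vps\kk,H)$, establish a twisted Yetter--Drinfeld condition, and show that the action is rational.

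Our proof needs neither Hochschild cohomology, nor Yetter--Drinfeld modules, nor a formula for $S^4$. We observe that the two factors in $\Ext^i_H({}_\vps\kk,H\ot H)$ can be exchanged at the cost of a twist by $S^2$ (Lemma \ref{rotate}). Following right multiplication on one factor through this exchange gives a linear map $T\colon H\to H$ with
\[
T(1)=1,\qquad T(S(b)y)=T(y)b.
\]
The antipode axioms then show in two lines that $T=S^{-1}$. The argument is self-contained, and the $S^4$ formula comes out afterwards as an application (Theorem \ref{radford}).

Several of the ingredients are old. Lemma \ref{free} is the usual tensor identity, whose use in this subject goes back to Brown and Goodearl \cite{bg}. The idea of comparing two changes of rings comes from Brown and Zhang \cite{bz} and from \cite{lowy}. For finite-dimensional modules and $i=0$, Lemma \ref{rotate} is the familiar isomorphism $\Hom(\mathbf 1,M\ot N)\cong\Hom(\mathbf 1,N\ot M^{**})$ of rigid monoidal categories. The last step is a one-sided form of the fact that an antipode for $H^{\mathrm{cop}}$ is inverse to $S$ (cf.\ \cite[Lemma 1.5.11]{mont}).

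\section{Preliminaries}

All vector spaces and unmarked tensor products are over $\kk$. We write $\Delta(a)=a_1\ot a_2$ for the comultiplication of $H$ and $\vps$ for its counit. Modules are left modules unless we say otherwise. The tensor product $M\ot N$ of two $H$-modules has the action $h(m\ot n)=h_1m\ot h_2n$. If $f\colon H\to A$ is an algebra map and $X$ is an $A$-module, then ${}^fX$ denotes its restriction along $f$.

For $a\in H$, let $r_a\colon H\to H$ be the module map $x\mapsto xa$. These maps induce the right $H$-action on $\Ext^i_H({}_\vps\kk,H)$. An algebra map $\xi\colon H\to\kk$ determines the \emph{left winding automorphism} $\Xi(a)=\xi(a_1)a_2$ of the algebra $H$. Its inverse is $a\mapsto\xi(S(a_1))a_2$.

Reversing both the product and the coproduct gives a Hopf algebra $H^{\op,\mathrm{cop}}$ with the same antipode $S$, and exchanges left and right modules. We need two standard facts. The second serves only to put the finiteness assumption on the side where we want it.

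\begin{lem}\label{free}
Suppose that ${}_\vps\kk$ has a projective resolution $P_\bullet$ with finitely generated terms, and put $E=\Ext^i_H({}_\vps\kk,H)$. There is an isomorphism
\[
\Ext^i_H({}_\vps\kk,H\ot N)\cong E\ot N,
\]
natural in the $H$-module $N$, under which $r_a\ot\id_N$ induces the map $e\ot n\mapsto ea_1\ot S(a_2)n$.
\end{lem}

\begin{proof}
Let ${}_*H\ot N$ be the free module in which $H$ acts on the first factor only. The module map ${}_*H\ot N\to H\ot N$, $x\ot n\mapsto x_1\ot x_2n$, is natural in $N$ and has inverse $x\ot n\mapsto x_1\ot S(x_2)n$. This inverse carries $r_a\ot\id_N$ to the endomorphism $x\ot n\mapsto xa_1\ot S(a_2)n$ of ${}_*H\ot N$. By finite generation,
\[
\Hom_H(P_\bullet,{}_*H\ot N)=\Hom_H(P_\bullet,H)\ot N.
\]
Now take cohomology.
\end{proof}

\begin{lem}[cf.\ {\cite[Lemma 2.4]{lowy}}]\label{side}
If $\kk_\vps$ has a projective resolution with finitely generated terms, then so does ${}_\vps\kk$.
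\end{lem}

\begin{proof}
For a right module $Q$, make $H\ot Q$ a bimodule by $a(x\ot q)b=axb_1\ot qb_2$. This exact functor sends $\kk_\vps$ to $H$. It sends $H$ to a free bimodule of rank one, because $a\ot b\mapsto ab_1\ot b_2$ has inverse $a\ot b\mapsto aS(b_1)\ot b_2$. So it turns the given resolution into a resolution of $H$ by finitely generated projective bimodules. The latter splits as a complex of right modules, so applying $-\ot_H{}_\vps\kk$ gives the required resolution.
\end{proof}

\section{A rotation lemma for tensor products}

The following lemma holds for every Hopf algebra.

\begin{lem}\label{rotate}
For each $i\geq 0$ there is an isomorphism
\[
\Ext^i_H({}_\vps\kk,M\ot N)\cong\Ext^i_H({}_\vps\kk,N\ot{}^{S^2}M),
\]
natural in the $H$-modules $M$ and $N$.
\end{lem}

\begin{proof}
Let $A$ be the algebra $H\ot H$, and let $f\colon H\to A$ be either of the algebra maps
\[
\Delta(h)=h_1\ot h_2,\qquad \Delta'(h)=S^2(h_2)\ot h_1.
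\]
The map $\beta_f\colon H\ot H\to A$, $x\ot h\mapsto(x\ot1)f(h)$, is bijective, with
\[
\beta_\Delta^{-1}(x\ot y)=xS(y_1)\ot y_2,\qquad
\beta_{\Delta'}^{-1}(x\ot y)=xS(y_2)\ot y_1.
\]
The second formula uses $S(y_2)S^2(y_1)=\vps(y)1=S^2(y_2)S(y_1)$, which is $S$ applied to the antipode axioms.

Hence $A$ is a free right $H$-module through $f$. Moreover, the left ideal $Af(\ker\vps)=\beta_f(H\ot\ker\vps)$ is the kernel of $(\id\ot\vps)\beta_f^{-1}$, and for both choices of $f$ this map is $x\ot y\mapsto xS(y)$. So both choices give the same $A$-module
\[
C=A/Af(\ker\vps)=A\ot_H{}_\vps\kk.
\]
If $P_\bullet$ is a projective resolution of ${}_\vps\kk$, then for either choice $A\ot_HP_\bullet$ is a projective resolution of $C$, and $\Hom_A(A\ot_HP_\bullet,X)=\Hom_H(P_\bullet,{}^fX)$. Therefore
\[
\Ext^i_H({}_\vps\kk,{}^{\Delta}X)\cong\Ext^i_A(C,X)\cong\Ext^i_H({}_\vps\kk,{}^{\Delta'}X),
\]
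naturally in the $A$-module $X$. Take $X=M\ot N$ with $A$ acting factor by factor. The flip identifies ${}^{\Delta'}X$ with $N\ot{}^{S^2}M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to $H^{\op,\mathrm{cop}}$ if necessary, we may assume (i). By Lemma \ref{side}, the hypothesis of Lemma \ref{free} holds. The right action on the one-dimensional space $E=\Ext^i_H({}_\vps\kk,H)$ is given by an algebra map $\xi\colon H\to\kk$. Let $\Xi$ be its left winding automorphism.

Identify $E$ with $\kk$. Lemma \ref{free} and Lemma \ref{rotate}, with $M=N=H$, give a linear bijection
\[
\theta\colon\ H\cong\Ext^i_H({}_\vps\kk,H\ot H)\cong\Ext^i_H({}_\vps\kk,H\ot{}^{S^2}H)\cong H.
\]
Consider the endomorphism $r_a$ of $M$. Before the rotation it acts on the first tensor factor, so by Lemma \ref{free} it induces $y\mapsto\xi(a_1)S(a_2)y=S(\Xi(a))y$. After the rotation it acts on the second factor, so it induces $y\mapsto ya$. By naturality,
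\begin{equation}\label{theta}
\theta\big(S(\Xi(a))y\big)=\theta(y)a\qquad(a,y\in H).
\end{equation}

Put $c=\theta^{-1}(1)$ and $T(y)=\Xi(\theta(yc))$. Then $T(1)=1$, and \eqref{theta} with $a=\Xi^{-1}(b)$ gives
\[
T(S(b)y)=T(y)b\qquad(b,y\in H).
\]
Setting $y=1$, we get $TS=\id$. We also get $T(b_2)b_1=T(S(b_1)b_2)=\vps(b)1$, and hence
\[
ST(b)=b_1S(b_2)\,ST(b_3)=b_1S\big(T(b_3)b_2\big)=b.
\]
Thus $T$ is the inverse of $S$.
\end{proof}

\begin{rem}
Under (i), it suffices that ${}_\vps\kk$ be of type $\mathrm{FP}_i$, that is, that $P_0,\dots,P_i$ can be chosen finitely generated. Indeed, the map $\Hom_H(P_n,H)\ot N\to\Hom_H(P_n,{}_*H\ot N)$ is then bijective for $n\le i$ and injective for $n=i+1$. So Lemma \ref{free} still holds in degree $i$, and finiteness was used nowhere else.
\end{rem}

\section{An application to Radford's formula}

So far we have used the naturality of Lemma \ref{rotate} only in $M$. Its naturality in $N$ yields Radford's formula \cite{rad}, in the form obtained for noetherian AS-Gorenstein Hopf algebras in \cite[Corollary 4.6]{bz} and \cite[Theorem 3.1]{lowy}. Those algebras satisfy the assumptions below.

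\begin{thm}\label{radford}
Let $H$ satisfy the finiteness assumption and condition \textup{(i)} of Theorem \ref{main}, and let $\xi\colon H\to\kk$ describe the right action on $\Ext^i_H({}_\vps\kk,H)$. Then there is a unit $g\in H$ such that
\[
S^4(a)=g\,\big(\xi(S(a_1))\,a_2\,\xi(a_3)\big)\,g^{-1}\qquad(a\in H).
\]
\end{thm}

\begin{proof}
Let $\theta$ and $\Xi$ be as above, and put $g=\theta(1)$. The endomorphism $r_b$ of $N=H$ acts on the second factor before the rotation and on the first factor after it. Lemma \ref{free}, applied to the modules $H$ and ${}^{S^2}H$, therefore gives $\theta(yb)=S^3(\Xi(b))\theta(y)$. Setting $y=1$ here and in \eqref{theta}, we find
\[
\theta(b)=S^3(\Xi(b))\,g,\qquad\theta(S(\Xi(a)))=ga.
\]
Since $\theta$, $S$ and $\Xi$ are bijective, $Hg=H=gH$, so $g$ is a unit. Taking $b=S(\Xi(a))$ gives
\[
gag^{-1}=S^3\,\Xi\, S\,\Xi(a)=S^4\big(\xi(a_1)\,a_2\,\xi(S(a_3))\big).
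\]
It remains to replace $a$ by $\xi(S(a_1))\,a_2\,\xi(a_3)$.
\end{proof}

In their setting, Wu and Zhu \cite{wz} prove the finer result that the conjugating element can be taken group-like.

\begin{thebibliography}{99}

\bibitem{bg} K. A. Brown and K. R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra \textbf{198} (1997), 240--265.

\bibitem{bz} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra \textbf{320} (2008), 1814--1850.

\bibitem{ls} R. G. Larson and M. E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem{meur} P. Le Meur, \emph{Smash products of Calabi--Yau algebras by Hopf algebras}, arXiv:1512.01045.

\bibitem{lowy} J. L\"u, S.-Q. Oh, X. Wang and X. Yu, \emph{A note on the bijectivity of the antipode of a Hopf algebra and its applications}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4619--4631. Statement numbers refer to arXiv:1704.05731.

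\bibitem{mont} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., Providence, RI, 1993.

\bibitem{rad} D. E. Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem{rwz} D. Rogalski, R. Won and J. J. Zhang, \emph{Homological integrals for weak Hopf algebras}, arXiv:2504.03057.

\bibitem{sch} P. Schauenburg, \emph{Faithful flatness over Hopf subalgebras: counterexamples}, in: Interactions between ring theory and representations of algebras, Lecture Notes in Pure and Appl. Math. \textbf{210}, Dekker, New York, 2000, 331--344.

\bibitem{sci} A. Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem{skr} S. Skryabin, \emph{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra \textbf{306} (2006), 622--633.

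\bibitem{take} M. Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem{wz} Q. Wu and R. Zhu, \emph{The fourth-power formula for the antipode in AS-Gorenstein Hopf algebras}, arXiv:2611.30340.

\end{thebibliography}

\end{document}
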